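\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ad}{\mathbb{A}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Rank gain over solvable extensions]{Unconditional rank gain of elliptic curves over extensions with prescribed solvable Galois group}
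\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\qq$ be an elliptic curve with a prime of multiplicative reduction. Let $G\ne1$ be a finite solvable group, or more generally any finite group with a non-trivial abelian normal subgroup. We prove that some number field $K$ has infinitely many Galois extensions $L$ with group $G$ for which $E(L)\otimes\qq$ contains the regular representation of $G$. In particular, if $G$ is a primitive solvable permutation group, then $E$ gains rank over infinitely many pairwise linearly disjoint $G$-extensions of $K$. No conjecture is assumed, and groups of odd order are included. The points are traces of CM points on a Shimura curve. We also obtain unconditional results over $\qq$ for dihedral groups and, for one curve, for the groups $PGL_2(p)$.
\end{abstract}
\maketitle

\section{Introduction}

An elliptic curve over a number field acquires new points in many finite extensions, but it is hard to control the Galois groups of the fields that these points generate. For a transitive group $G\le S_n$, call $F/K$ a \emph{$G$-extension} if it has degree $n$ and the Galois group of its normal closure, acting on the embeddings of $F$, is $G$. Im and K\"onig asked the following.

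\begin{question}[{\cite[Question 1.1]{IK}}]\label{q}
Fix a number field $K$ and a transitive group $G$. Consider the elliptic curves over $K$ that gain rank over infinitely many pairwise linearly disjoint $G$-extensions of $K$. Do they a) have infinitely many $j$-invariants, b) include most curves, c) include all curves?
\end{question}

Unconditional results are known for few groups. Part c) holds for the symmetric groups, by Lemke Oliver and Thorne \cite{LOT} over $\qq$ and by Choi and Im \cite{CI} in general. There are also results for small groups such as $C_3$, $C_4$, $C_6$ and $A_4$, often after enlarging the base field; see \cite{FKK,CI} and the references there. In these cases one specializes a $G$-cover of a rational variety or of an elliptic curve whose total space maps to $E$. For a general group no such cover is known over any number field.

Further results depend on the parity conjecture. Dokchitser \cite{Dok} treated $AGL_1(p)$ in this way. Im and K\"onig \cite{IK} treated $A_n$, certain groups $PSL_2(p)$, and groups with a suitable regular realization. Comparing the parities of the ranks over $K$ and over $F$ gives nothing when $|G|$ is odd, since the difference of these ranks is then always even. Indeed, David, Fearnley and Kisilevsky \cite{DFK} conjecture that, for a prime $p\ge7$, an elliptic curve over $\qq$ gains rank over only finitely many $C_p$-extensions of $\qq$.

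A statement covering all solvable groups should therefore allow a finite extension of the base field. We prove such a statement, without a cover and without the parity conjecture.

\section{Main results}

\begin{theorem}\label{thm:main}
Let $E/\qq$ be an elliptic curve with at least one prime of multiplicative reduction. Let $G$ be a finite group and $V\ne1$ an abelian normal subgroup of $G$. Then there are a number field $K$ and Galois extensions $L_1,L_2,\dots$ of $K$ with group $G$ such that:
\begin{itemize}
\item[i)] the field $L_0=L_i^V$ does not depend on $i$, and the $L_i$ are linearly disjoint over $L_0$;
\item[ii)] for every $i\ge1$, the $G$-module $E(L_i)\otimes\qq$ contains $\qq[G]$.
\end{itemize}
\end{theorem}

The hypothesis on $E$ holds for $100\%$ of elliptic curves over $\qq$ ordered by height; see \cite[Section 4.6]{IK}. The quotient $G/V$ is arbitrary. For permutation groups we obtain the following.

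\begin{cor}\label{cor:perm}
Let $E$ be as above, and let $G\le S_n$ be a transitive group with an abelian normal subgroup $V\ne1$, for instance any solvable transitive group of degree $n\ge2$. Then some number field $K$ has infinitely many $G$-extensions $F$ such that
\[
\rank E(F)\ge\rank E(K)+n-1
\]
and $F=K(P)$ for a point $P\in E(F)$ of infinite order. If $G$ is primitive, these extensions can be chosen pairwise linearly disjoint.
\end{cor}

The last assertion covers every primitive group of affine type, hence every primitive solvable group. Examples are $C_p$, the groups $C_p\rtimes C_d$ with $d\mid p-1$, and $AGL_d(p)$.

Two limitations should be stated. The field $K$ depends on both $E$ and $G$. Thus the corollary answers Question \ref{q}b) for these groups only if the base field may be extended for each curve; it does not answer it over a fixed field. Also, the $G/V$-subextension stays fixed. For dihedral groups, no extension of the base field is needed when the analytic rank is small.

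\begin{theorem}\label{thm:dih}
Let $n\ge3$ be odd. Let $E/\qq$ have analytic rank at most $1$ and surjective mod $p$ representation for every prime $p\mid n$. Then every number field $K$ has infinitely many pairwise linearly disjoint degree-$n$ $D_n$-extensions $F$ with $\rank E(F)\ge\rank E(K)+(n-1)/2$.
\end{theorem}

By \cite{BSZ,Duke}, these hypotheses hold for at least $66\%$ of elliptic curves over $\qq$. In particular Question \ref{q}a) has a positive answer for $D_n$, $n$ odd, over every number field.

The projective linear groups of \cite{IK} lie outside Theorem \ref{thm:main}. A separate, short argument shows that one fixed curve gains rank for almost all of them.

\begin{theorem}\label{thm:psl}
Let $E$ be the curve $y^2+y=x^3-x^2-7x+10$, let $p\ge5$ be a prime other than $11$, and let $K$ be any number field. Put $p^*=(-1)^{(p-1)/2}p$. Let $G=PSL_2(p)$ if $\sqrt{p^*}\in K$, and $G=PGL_2(p)$ otherwise. Then $E$ gains rank over infinitely many pairwise linearly disjoint $G$-extensions of $K$ of degree $p+1$.
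\end{theorem}

The proof of Theorem \ref{thm:main} reduces to the case $G=V\rtimes H$ and then has three steps. We first build a CM field on which $H$ acts, and pass to a quadratic extension of it over which $E$ has root number $-1$. A theorem of Cornut and Vatsal gives one character $\theta$, of order prime to $|G|$, at which a CM point has a non-zero component. Next, a divisibility argument shows that this remains true after multiplying $\theta$ by all the characters of a suitable $H$-equivariant $V$-extension, and that there are infinitely many such extensions. Finally we absorb $\theta$ into the base field while keeping the group $H$. The conjugates of $\theta$ are distinct, and this produces the regular representation.

The divisibility argument is the method of horizontal $p$-adic measures of Kriz and Nordentoft \cite{KN}, which extends a congruence used in \cite{FKK}. Two further devices come from \cite{KN}: multiplying measures to get simultaneous non-vanishing, and starting from a character of order prime to $p$ to make Euler factors invertible. There, and in \cite{FN}, the method is applied to modular symbols to show that ranks do \emph{not} grow in abelian extensions of $\qq$. Kriz and Nordentoft also announce analogous results for ring class characters of quadratic fields. These should overlap with Theorem \ref{thm:dih} and with the case of abelian $G$ in Theorem \ref{thm:main}. The main novelty here is the passage to an arbitrary group $G/V$ and an arbitrary module $V$. CM points over totally real fields were used earlier by Darmon and Tian \cite{DT} to study rank growth in Kummer towers.

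Section \ref{sec:pre} states the results we rely on, and Section \ref{sec:proofs} contains the proofs. Section \ref{sec:ab} extends Theorem \ref{thm:main} to the Jacobians $J_0(N)$ of squarefree level and their factors.

\section{Prerequisites}\label{sec:pre}

We write $\Gamma_F$ for the absolute Galois group of a number field $F\subset\overline\qq\subset\cc$. Homomorphisms from $\Gamma_F$ to finite abelian groups are identified with homomorphisms on the idele class group, and $\sigma_t$ denotes the image of an idele $t$ under the reciprocity map. Its normalization will play no role.

In this section $E/\qq$ is an elliptic curve without complex multiplication, $M$ is a totally real field, and $M'$ is a totally imaginary quadratic extension of $M$. For a prime $v$ of $M$ of good reduction, $a_v$ is the trace of Frobenius of $E$ at $v$.

\subsection{Anticyclotomic twists}

By a theorem of Dieulefait \cite{Die}, reproved in \cite{CNT}, a non-CM newform of weight $2$ has a base change to every totally real field. Hence $E$ is modular over $M$.

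A homomorphism from $\Gamma_{M'}$ to a finite abelian group is \emph{anticyclotomic} if it is trivial on $\ad_M^\times$. For an anticyclotomic character $\theta$, the Rankin--Selberg function $L(E/M',\theta,s)$ is entire and satisfies a functional equation under $s\mapsto2-s$. We call $\theta$ \emph{simple} if this function has a simple zero at $s=1$.

Let $\mathcal N$ be the conductor of $E$ over $M$. Let $\mathcal D$ and $\eta$ be the discriminant and the quadratic character of $M'/M$.

\begin{theorem}[Cornut--Vatsal]\label{thm:cv}
Let $\fl$ be a prime of $M$ above the rational prime $\ell$. Assume that $\mathcal N$, $\mathcal D$ and $\fl$ are pairwise coprime, and that $(-1)^{[M:\qq]}\eta(\mathcal N)=-1$. Then there is a simple character of $\ell$-power order which is ramified exactly at the primes of $M'$ above $\fl$.
\end{theorem}

This is \cite[Theorem 1.5]{CV}, applied to the trivial character of the torsion subgroup of the Galois group of the ring class tower of conductor $\fl^\infty$. The quotient by that subgroup is a pro-$\ell$ group. The exceptional case of \cite{CV} does not arise, because $E$ has no complex multiplication.

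\subsection{CM points}

We follow Yuan, Zhang and Zhang \cite{YZZ}. By a \emph{parametrization} we mean the following data:
\begin{itemize}
\item a totally definite incoherent quaternion algebra $\bb$ over $\ad_M$, with an embedding $\ad_{M'}\hookrightarrow\bb$;
\item a compact open subgroup $U=\prod_vU_v$ of $\bb_f^\times$;
\item an $M$-morphism $f$ from the Shimura curve $X_U$ to $E$, sending the Hodge class to zero up to torsion.
\end{itemize}
The embedding determines a CM point on the tower of Shimura curves. For $b\in\bb_f^\times$, let $\Phi(b)\in E(M'^{\,\mathrm{ab}})$ be the image under $f$ of its Hecke translate by $b$. The reciprocity law for CM points gives
\begin{equation}\label{eq:rec}
\Phi(tbu)=\sigma_t\Phi(b)\qquad(t\in\ad_{M',f}^\times,\ u\in U).
\end{equation}

Let $v$ be a prime of $M$ that splits in $M'$ and lies outside a finite set depending on the parametrization. We may identify $\bb_v$ with the algebra of $2\times2$ matrices over $M_v$ in such a way that $U_v=GL_2(\oo_v)$ and $M'\otimes M_v$ is the diagonal subalgebra. The Hecke operator at $v$ acts on $f$ by $a_v$. Thus, for a uniformizer $\varpi_v$ and modulo torsion,
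\begin{equation}\label{eq:hecke}
a_v\Phi(b)=\Phi\left(b\begin{pmatrix}1&0\\0&\varpi_v\end{pmatrix}\right)+\sum_{i\in\oo_v/\varpi_v}\Phi\left(b\begin{pmatrix}\varpi_v&i\\0&1\end{pmatrix}\right).
\end{equation}

For $y\in E(M'^{\,\mathrm{ab}})$ put
\[
P_\theta(y)=\int_{\Gal(M'^{\,\mathrm{ab}}/M')}\theta(\sigma)^{-1}\sigma y\,d\sigma\ \in E(M'^{\,\mathrm{ab}})\otimes\cc ,
\]
where the Haar measure has mass $1$. The group $\Gamma_{M'}$ acts on this vector through $\theta$.

\begin{theorem}[Yuan--Zhang--Zhang]\label{thm:yzz}
An anticyclotomic character $\theta$ is simple if and only if $P_\theta(\Phi(b))\ne0$ for some parametrization and some $b$.
\end{theorem}

This is the Gross--Zagier formula \cite[Theorem 1.2]{YZZ}, together with the theorem of Tunnell and Saito \cite[Theorem 1.3]{YZZ}, which determines $\bb$ from the local root numbers. The curve $E$ is parametrized by the resulting Shimura curve because of the Jacquet--Langlands correspondence and Faltings' isogeny theorem. Replacing $f$ by a translate, we can always take $b=1$.

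Finally, Serre's open image theorem \cite{Ser} implies that the torsion subgroup of $E(M'^{\,\mathrm{ab}})$ is finite.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Producing simple characters from given ones}

Keep the notation of Section \ref{sec:pre}. Fix a prime $p$, an integer $m\ge1$, and a valuation $\val$ on $\overline\qq$ above $p$. Let $\zeta$ be a primitive $p^m$-th root of unity.

Let $\mathcal X$ be a finite abelian group of exponent dividing $p^m$. We call a function on $\mathcal X$ \emph{integral} if it is a linear combination of characters of $\mathcal X$ whose coefficients are algebraic integers.

\begin{lemma}\label{lem:cube}
Let $\mathcal F$ be an integral function on $\mathcal X$, and let $\chi_1,\dots,\chi_s\in\mathcal X$. If $\val\mathcal F(1)<s\val(1-\zeta)$, then $\mathcal F(\prod_{i\in I}\chi_i)\ne0$ for some non-empty $I\subseteq\{1,\dots,s\}$.
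\end{lemma}

\begin{proof}
For a character $\gamma$ of $\mathcal X$, the sum $\sum_I(-1)^{|I|}\gamma(\prod_{i\in I}\chi_i)$ equals $\prod_i(1-\gamma(\chi_i))$, which is divisible by $(1-\zeta)^s$. The corresponding sum for $\mathcal F$ is therefore also divisible by $(1-\zeta)^s$. So it cannot equal its term $\mathcal F(1)$ for $I=\emptyset$.
\end{proof}

If $v=w\bar w$ splits in $M'$, the curve $E$ has good reduction at $v$, and $\theta$ is an anticyclotomic character unramified above $v$, we put
\[
e_v(\theta)=a_v-\theta(w)-\theta(\bar w)=a_v-\theta(w)-\theta(w)^{-1}.
\]

\begin{prop}\label{prop:prop}
Let $(\theta_j)_{j\in J}$ be a finite family of simple characters. There are a finite set $\Sigma$ of primes of $M$ and an integer $s$ with the following property.

Call $v\notin\Sigma$ \emph{admissible} if it splits in $M'$ and $\val e_v(\theta_j)=0$ for all $j$. Let $\chi_{ij}$, for $1\le i\le s$ and $j\in J$, be anticyclotomic characters of order dividing $p^m$ that are ramified only above admissible primes. Then there is a non-empty $I\subseteq\{1,\dots,s\}$ such that $\theta_j\prod_{i\in I}\chi_{ij}$ is simple for every $j$.
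\end{prop}

\begin{proof}
We first work with one character $\theta=\theta_j$. By Theorem \ref{thm:yzz} there is a parametrization such that $y=\Phi(1)$ satisfies $P_\theta(y)\ne0$. Put into $\Sigma$ the primes above $p$ and the primes excluded in \eqref{eq:hecke}.

Let $W=U\cap\ad_{M',f}^\times$ and let $\Omega/M'$ be the class field of $W$. Then $y\in E(\Omega)$ by \eqref{eq:rec}, and so $\theta$ is trivial on $W$. Choose lifts $\tau_1,\dots,\tau_h\in\Gal(M'^{\,\mathrm{ab}}/M')$ of the elements of $\Gal(\Omega/M')$.

\smallskip
\emph{Step 1: a linear form with bounded denominators.}
Let $\Lambda$ be $E(M'^{\,\mathrm{ab}})$ modulo torsion, let $\Lambda_0$ be the image of $E(\Omega)$, and let $d$ be the order of the torsion subgroup of $E(M'^{\,\mathrm{ab}})$. Fix a homomorphism $\varphi_0:\Lambda_0\to\zz$ whose $\cc$-linear extension is non-zero on $P_\theta(y)$.

Suppose that a non-zero multiple of $Q\in E(M'^{\,\mathrm{ab}})$ maps into $\Lambda_0$. Then $\sigma Q-Q$ is torsion for all $\sigma\in\Gamma_\Omega$, so $dQ\in E(\Omega)$. Hence $d\varphi_0$ takes integer values on the saturation of $\Lambda_0$ in any finitely generated group $\Lambda_1$ with $\Lambda_0\subseteq\Lambda_1\subseteq\Lambda$. That saturation is a direct summand of $\Lambda_1$. It follows that $d\varphi_0$ extends to a homomorphism $\Lambda_1\to\zz$.

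\smallskip
\emph{Step 2: the norm relation.}
Let $\fn$ be a squarefree product of admissible primes. Put
\[
y_\fn=\Phi\Bigl(\prod_{v\mid\fn}\begin{pmatrix}\varpi_v&1\\0&1\end{pmatrix}\Bigr),\qquad\Delta=\prod_{v\mid\fn}(\oo_v/\varpi_v)^\times .
\]
The component of $W$ at $v\mid\fn$ is $\oo_v^\times\times\oo_v^\times$, and for units $u_1,u_2$ we have
\[
\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}\begin{pmatrix}\varpi_v&1\\0&1\end{pmatrix}U_v=\begin{pmatrix}\varpi_v&u_1/u_2\\0&1\end{pmatrix}U_v .
\]
So $W$ acts on the point $y_\fn$ through the surjection $W\to\Delta$ given by the ratios $u_1/u_2$.

At $v=w\bar w$, the terms with $i\ne0$ in \eqref{eq:hecke} form one orbit under these units. The other two terms come from diagonal matrices, which act as the Frobenius elements $\sigma_w$ and $\sigma_{\bar w}$. Applying \eqref{eq:hecke} at each $v\mid\fn$ in turn gives, in $\Lambda$,
\begin{equation}\label{eq:norm}
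\sum_{\delta\in\Delta}\sigma_\delta y_\fn=\prod_{v\mid\fn}(a_v-\sigma_w-\sigma_{\bar w})\,y .
\end{equation}
Here and below each $\delta$ is represented by a fixed lift to $W$.

\smallskip
\emph{Step 3: an integral function.}
Let $\mathcal X(\fn)$ be the finite group of anticyclotomic characters of order dividing $p^m$ that are unramified outside $\fn$. Such a character is tamely ramified and trivial on $\ad_M^\times$, so its restriction to $W$ factors through $\Delta$.

By Step 1, extend $d\varphi_0$ to a $\zz$-valued homomorphism $\varphi$ on the group generated by $\Lambda_0$ and the conjugates of $y_\fn$. For $\chi\in\mathcal X(\fn)$ put
\[
\mathcal F_\theta(\chi)=h\,|\Delta|\,\varphi\bigl(P_{\theta\chi}(y_\fn)\bigr)=\sum_{\nu=1}^h\sum_{\delta\in\Delta}\theta(\tau_\nu)^{-1}\,\varphi(\tau_\nu\sigma_\delta y_\fn)\,\chi(\tau_\nu\sigma_\delta)^{-1}.
\]
The last expression shows that $\mathcal F_\theta$ is integral. If $\mathcal F_\theta(\chi)\ne0$, then $\theta\chi$ is simple by Theorem \ref{thm:yzz}. By \eqref{eq:norm},
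\[
\mathcal F_\theta(1)=h\,d\,\varphi_0\bigl(P_\theta(y)\bigr)\prod_{v\mid\fn}e_v(\theta).
\]
Therefore $\val\mathcal F_\theta(1)$ is finite and independent of $\fn$.

\smallskip
\emph{Step 4: conclusion.}
Choose $s$ with $s\val(1-\zeta)>\sum_j\val\mathcal F_{\theta_j}(1)$. Given the $\chi_{ij}$, take $\fn$ so that all of them lie in $\mathcal X(\fn)$. The function $(\chi_j)_j\mapsto\prod_j\mathcal F_{\theta_j}(\chi_j)$ on $\mathcal X(\fn)^J$ is integral. Now apply Lemma \ref{lem:cube} to the $s$ elements $(\chi_{ij})_{j\in J}$.
\end{proof}

\subsection{Characters with prescribed Galois module structure}\label{sec:module}

Let $T/\qq$ be a totally real Galois extension, $k$ an imaginary quadratic field, and $T'=Tk$. Let $H$ be a subgroup of $\Gal(T'/k)=\Gal(T/\qq)$, and put $K_0=(T')^H$. Let $V$ be a finite $H$-module of exponent $e$, and write $V^\vee=\Hom(V,\cc^\times)$.

Let $\mathcal C$ be the group of homomorphisms $c:\Gamma_{T'}\to V$ that are anticyclotomic for $T'/T$ and extend to a cocycle $\Gamma_{K_0}\to V$. Let $V(c)$ be the subgroup of $V$ generated by the images under $c$ of all inertia groups. The \emph{support} of $c$ is the set of rational primes above which it ramifies. If $c$ and $c'$ have disjoint supports, then $V(c+c')=V(c)+V(c')$.

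\begin{lemma}\label{lem:supply}
Let $V_p$ be the $p$-primary part of $V$. Let $\mathcal P$ be a set of primes that split completely in $T'(\mu_e)$. If $|\mathcal P|$ exceeds a bound depending only on $T'$ and $V$, then some $c\in\mathcal C$ with values in $V_p$ and support in $\mathcal P$ satisfies $V(c)=V_p$.
\end{lemma}

\begin{proof}
Let $p^m$ be the exponent of $V_p$. Choose primes $w_1,\dots,w_u$ of $T'$ above distinct elements of $\mathcal P$. Let $Cl$ be the class group of $T'$, and let $Cl'$ be its ray class group modulo $w_1\cdots w_u$. There is an exact sequence
\[
\oo_{T'}^\times\to\prod_{i=1}^u(\oo_{T'}/w_i)^\times\to Cl'\to Cl\to0 .
\]
Hence the image of $\Hom(Cl',\zz/p^m)$ in $\Hom(\prod_i(\oo_{T'}/w_i)^\times,\zz/p^m)\cong(\zz/p^m)^u$ has index at most $|\Hom(\oo_{T'}^\times,\zz/p^m)|\cdot|\Ext(Cl,\zz/p^m)|$. Once $p^u$ exceeds this number, the image is not contained in $p(\zz/p^m)^u$. So there is a homomorphism $\xi:\Gamma_{T'}\to\zz/p^m$, unramified outside the $w_i$, that is surjective on inertia at one of them, say $w_1$.

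Let $\bar\xi$ be the conjugate of $\xi$ under $\Gal(T'/T)$. Then $\psi=\xi-\bar\xi$ is anticyclotomic, and so are its conjugates $\psi^h$ for $h\in H$. For $x\in V_p$, the corestriction of $\psi\cdot x\in H^1(\Gamma_{T'},V)$ to $\Gamma_{K_0}$ restricts on $\Gamma_{T'}$ to
\[
c_x=\sum_{h\in H}\psi^h\cdot hx .
\]
Thus $c_x\in\mathcal C$. The group $\Gal(T'/\qq)$ acts freely on the conjugates of $w_1$, and $\xi$ is ramified at only one of them. So $c_x$ agrees with $\xi\cdot x$ on inertia at $w_1$, and $x\in V(c_x)$.

Carry this out for each $x$ in a generating set of $V_p$, using disjoint subsets of $\mathcal P$, and add the results.
\end{proof}

Now let $M\supseteq T$ be totally real and put $M'=Mk$. The norm from $M'$ to $T'$ maps $\ad_M^\times$ into $\ad_T^\times$. So for $c\in\mathcal C$ and $\lambda\in V^\vee$, the restriction of $\lambda\circ c$ to $\Gamma_{M'}$ is anticyclotomic for $M'/M$. We denote it by $\lambda c$.

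\begin{prop}\label{prop:module}
Let $\theta$ be a simple character of $\Gamma_{M'}$. Assume the following.
\begin{itemize}
\item[$(*)$] For every prime $p\mid e$ and every finite abelian extension $R/T'$ of exponent dividing $e$, there are infinitely many rational primes $r$, split completely in $RM'(\mu_e)$, such that $e_v(\theta)$ is prime to $p$ for all primes $v\mid r$ of $M$.
\end{itemize}
Then for every finite set $S$ of rational primes there is a $c\in\mathcal C$, with support disjoint from $S$, such that $V(c)=V$ and $\theta\cdot\lambda c$ is simple for all $\lambda\in V^\vee$.
\end{prop}

\begin{proof}
We add the primary parts of $V$ one at a time. Let $V'$ be a sum of some of them. Suppose that $c'\in\mathcal C$ has values in $V'$, has support disjoint from $S$, satisfies $V(c')=V'$, and makes every $\theta_\lambda=\theta\cdot\lambda c'$ simple. Initially $V'=0$ and $c'=0$. Let $V_p$ be another primary part, of exponent $p^m$.

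Proposition \ref{prop:prop}, applied to $(\theta_\lambda)_{\lambda\in V^\vee}$, gives $\Sigma$ and $s$. Apply $(*)$ to the field $R$ cut out by $c'$. Let $\mathcal P$ be the resulting infinite set of primes, with the primes in $S$ and the primes below $\Sigma$ removed. For $v\mid r\in\mathcal P$ we have $e_v(\theta_\lambda)=e_v(\theta)$, because $r$ splits completely in $R$. So $v$ is admissible.

Lemma \ref{lem:supply} gives $c_1,\dots,c_s\in\mathcal C$, with values in $V_p$ and pairwise disjoint supports in $\mathcal P$, such that $V(c_i)=V_p$. Take $\chi_{i\lambda}=\lambda c_i$ in Proposition \ref{prop:prop}. We obtain a non-empty $I$ such that $c=c'+\sum_{i\in I}c_i$ makes every $\theta\cdot\lambda c$ simple. Since the supports are disjoint, $V(c)=V'\oplus V_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In Steps 1--5 we assume that $G=V\rtimes H$. Let $N$ be the conductor of $E$ and let $q$ be a prime of multiplicative reduction. In particular, $E$ has no complex multiplication.

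\smallskip
\emph{Step 1: the fields $T$ and $M$.}
Embed $H$ in a symmetric group. By Hilbert irreducibility and weak approximation, there is a totally real Galois extension $T/\qq$ with that symmetric group in which $q$ splits completely. Choose an imaginary quadratic field $k$ in which $q$ is inert and all other primes dividing $N$ split. Define $T'$ and $K_0$ as in Section \ref{sec:module}.

Choose a totally positive $a\in T$ that is a uniformizer at one prime above $q$ and a local square at the other primes above $q$. Put $M=T(\sqrt a)$ and $M'=Mk$.

The degree $[M:\qq]$ is even. There are $2[T:\qq]-1$ primes of $M$ above $q$. Each has residue field $\ff_q$, is inert in $M'$, and divides $\mathcal N$ exactly once. All other primes dividing $\mathcal N$ split in $M'$. Hence $\mathcal N$ is prime to $\mathcal D$, and
\[
(-1)^{[M:\qq]}\eta(\mathcal N)=-1 .
\]

Choose a prime $\ell>[M':\qq]$ that splits completely in $M'$ and does not divide $Ne\,[\qq(E[e]):\qq]$. Let $\fl$ be a prime of $M$ above $\ell$. Theorem \ref{thm:cv} gives a simple character $\theta$ of $\ell$-power order, ramified exactly above $\fl$.

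\smallskip
\emph{Step 2: condition $(*)$ holds.}
Given $R$, let $R_1$ be the Galois closure of $RM'(E[e])$ over $\qq$. It contains $\mu_e$, and its degree is prime to $\ell$.

The conjugates of $\theta$ under $\Gamma_\qq$ restrict to at most $[M':\qq]$ characters of $\Gamma_{R_1}$. Each of these is non-trivial of $\ell$-power order, so its kernel has index at least $\ell>[M':\qq]$. The kernels therefore do not cover $\Gamma_{R_1}$. By Chebotarev's theorem, a positive density of primes $r$ split completely in $R_1$ and satisfy $\theta(w)\ne1$ for every prime $w\mid r$ of $M'$.

For such $r$, and for $v\mid r$ and $p\mid e$, Frobenius acts trivially on $E[p]$. Thus $a_v\equiv2\pmod p$ and
\[
e_v(\theta)\equiv\bigl(1-\theta(w)\bigr)\bigl(1-\theta(w)^{-1}\bigr)\pmod p .
\]
The right side divides $\ell^2$, so it is prime to $p$.

\smallskip
\emph{Step 3: the field $K$.}
The Galois closure of $M'/K_0$ is $\widetilde M=T'(\sqrt{h(a)}:h\in H)$. The group $H$ acts freely on the primes of $T'$ above $q$, and $a$ has odd valuation at exactly one of them. So the elements $h(a)$ are independent modulo squares in $T'$, and $\Gal(\widetilde M/T')\cong\ff_2[H]$ as an $H$-module. Since $H^2(H,\ff_2[H])=0$, the surjection $\Gal(\widetilde M/K_0)\to H$ splits.

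Let $L_0$ be the Galois closure over $K_0$ of the extension of $M'$ cut out by $\theta$. Then $\Gal(L_0/\widetilde M)$ is an $\ell$-group, and $\ell\nmid|H|$. By the Schur--Zassenhaus theorem, the surjection $\Gal(L_0/K_0)\to H$ also splits. Let $K$ be the fixed field of the image of a splitting. Then restriction to $T'$ identifies $\Gal(L_0/K)$ with $H$.

\smallskip
\emph{Step 4: the fields $L_i$.}
Suppose that $L_1,\dots,L_{i-1}$ have been constructed, and put $L'=L_0L_1\cdots L_{i-1}$. Let $S$ be the set of primes ramified in $L'/\qq$; it contains $\ell$. Take $c$ as in Proposition \ref{prop:module}, and extend it to a cocycle $\tilde c$ on $\Gamma_{K_0}$. Consider the homomorphism
\[
\rho:\Gamma_K\to V\rtimes H=G,\qquad\gamma\mapsto\bigl(\tilde c(\gamma),\gamma|_{T'}\bigr).
\]
All inertia groups at primes outside $S$ lie in $\Gamma_{L'}$. Since $V(c)=V$, we get $\rho(\Gamma_{L'})=V$. So $\rho$ is surjective. The field $L_i$ cut out by $\rho$ satisfies $L_i^V=L_0$ and is linearly disjoint from $L'$ over $L_0$. This proves i).

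\smallskip
\emph{Step 5: the regular representation.}
For each $\lambda\in V^\vee$, Theorem \ref{thm:yzz} gives a non-zero $Q_\lambda\in E(\overline\qq)\otimes\cc$ on which $\Gamma_{M'}$ acts by $\theta\cdot\lambda c$. The character $\theta$ is trivial on $\Gamma_{L_0}$. Hence $Q_\lambda\in E(L_i)\otimes\cc$, and $V=\Gal(L_i/L_0)$ acts on it by $\lambda$.

We claim that the vectors $hQ_\lambda$, for $h\in H\le G$ and $\lambda\in V^\vee$, are linearly independent. Since $\Gamma_{\widetilde M}$ is normal in $\Gamma_{K_0}$, each $hQ_\lambda$ is an eigenvector for $\Gamma_{\widetilde M}$. Its character is the conjugate of $\theta\cdot\lambda c$ by a lift of $h$ to $\Gamma_K$. It suffices to show that these characters are distinct.

The prime $\ell$ is unramified in $\widetilde M$ and lies outside the support of $c$. So the character of $hQ_\lambda$ ramifies at some primes above $\ell$, and all such primes lie over the prime $h(\fl\cap T)$ of $T$. Because $\ell$ splits completely in $T$, this determines $h$. For fixed $h$, the restriction of the character to $\Gamma_{L_0}$ determines $\lambda$. This proves the claim.

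The span of the $hQ_\lambda$ is therefore $\bigoplus_\lambda\mathrm{Ind}_V^G\lambda\cong\cc[G]$. A rational representation whose complexification contains $\cc[G]$ contains $\qq[G]$. This proves ii).

\smallskip
\emph{Step 6: the general case.}
Now let $V$ be any non-trivial abelian normal subgroup of $G$. Form $\widetilde G=V\rtimes G$ using the conjugation action. The map $\pi:\widetilde G\to G$, $(x,g)\mapsto xg$, is a surjective homomorphism. Steps 1--5 give $K$ and fields $\widetilde L_0,\widetilde L_1,\dots$ for $\widetilde G$.

For $i\ge1$, let $L_i\subseteq\widetilde L_i$ be the fixed field of $\ker\pi$. Taking invariants under $\ker\pi$ gives ii). Since $\pi^{-1}(V)=V\rtimes V$, the field $L_i^V=\widetilde L_0^V$ does not depend on $i$. Since $\pi$ is injective on $V\rtimes1$, we have $L_i\widetilde L_0=\widetilde L_i$. The compositum of any $u$ of the $L_i$ thus has degree at least $|V|^u$ over $\widetilde L_0^V$, which gives i). \qed

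\begin{proof}[Proof of Corollary \ref{cor:perm}]
Let $G_1$ be a point stabilizer and put $F_i=L_i^{G_1}$. These are $G$-extensions of $K$ with distinct Galois closures $L_i$. Write $E(L_i)\otimes\qq=\qq[G]\oplus Y$. Then
\[
\rank E(F_i)=n+\dim Y^{G_1}\ge n+\dim Y^G=\rank E(K)+n-1 .
\]
The element $\sum_{g\in G_1}g$ of $\qq[G]$ has stabilizer exactly $G_1$. A suitable multiple of it is therefore represented by a point of $E(F_i)$ of infinite order that generates $F_i$.

If $G$ is primitive, then $V$ is transitive and abelian, hence regular. So $n=|V|$ and $F_iL_0=L_i$. The linear disjointness of the $F_i$ over $K$ now follows from that of the $L_i$ over $L_0$.
\end{proof}

\subsection{Dihedral groups: proof of Theorem \ref{thm:dih}}

\begin{proof}
The surjectivity hypothesis excludes complex multiplication. Since $E$ has analytic rank at most $1$, the non-vanishing theorems \cite{BFH,MM} give infinitely many imaginary quadratic fields $k$ such that $L(E/k,s)$ has a simple zero at $s=1$. Fix one that is not contained in $K$. We apply Proposition \ref{prop:module} with $T=M=\qq$, $H=1$, $V=\zz/n$ and $\theta=1$.

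To check $(*)$, let $p\mid n$. The image of $\Gamma_k$ in $GL_2(\ff_p)$ contains $SL_2(\ff_p)$, whose commutator subgroup contains $-1$. So some element of $\Gamma_{k^{\mathrm{ab}}}$ acts as $-1$ on $E[p]$. The Galois closure of $R(\mu_n)$ over $\qq$ lies in $k^{\mathrm{ab}}$. By Chebotarev's theorem, infinitely many primes $r$ split completely in it and satisfy $a_r\equiv-2\pmod p$. For these primes, $e_r(1)\equiv-4\pmod p$.

As in Step 4 above, we obtain anticyclotomic homomorphisms $c_i:\Gamma_k\to\zz/n$ that cut out linearly disjoint extensions $L_i$ of $Kk$ of degree $n$, and for which all $\lambda c_i$ are simple. Complex conjugation sends $c_i$ to $-c_i$. So $c_i$ extends to a homomorphism $\Gamma_\qq\to D_n$, which identifies $\Gal(L_i/K)$ with $D_n$.

By Theorem \ref{thm:yzz}, every character of the rotation subgroup occurs in $E(L_i)\otimes\cc$. Hence all $(n-1)/2$ irreducible two-dimensional representations of $D_n$ occur. Each contains a non-zero vector fixed by a given reflection. The fixed fields of that reflection are the required extensions.
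\end{proof}

\subsection{Projective linear groups: proof of Theorem \ref{thm:psl}}

Harris \cite{Har} and Wuthrich \cite{Wut} obtained points over $PGL_2$-extensions by applying Hecke correspondences to a fixed point of a modular curve. We let that point vary on a modular curve of genus one. Compare \cite{CI}, where specializing $X(N)\to X(1)$ gives rank gain for the Jacobian of $X(N)$.

\begin{proof}
The curve $E$ has rank $1$ over $\qq$. It is the modular curve $X=X_{ns}^+(11)$ attached to the normalizer of a non-split Cartan subgroup \cite{Lig}, and all its cusps have width $11$.

Let $Y$ be the modular curve obtained by adding a subgroup $C$ of order $p$ to the level structure. Let $\alpha:Y\to X$ forget $C$, and let $\beta:Y\to X$ divide by $C$. Over $K$, the Galois closure $Z\to X$ of $\alpha$ has group $G$ and geometric group $PSL_2(p)$.

Every geometrically connected intermediate cover of degree greater than $1$ has non-abelian geometric monodromy. As $X$ has genus $1$, such a cover is ramified and has genus at least $2$. An intermediate cover that is not geometrically connected has no $K$-points. By Faltings' theorem, the fibre of $\alpha$ is thus a $G$-extension $F_x/K$ for all but finitely many $x\in X(K)$. The same argument over a finite extension $K'$ shows that $F_x$ is linearly disjoint from $K'$ for all but finitely many $x$.

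Let $\omega\ne0$ be a regular differential on $X$; it has no zeros. At a cusp of $Y$ given by the Tate curve with $C=\mu_p$, the ramification index of $\beta$ is $p$ times that of $\alpha$. So $\beta^*\omega$ is not a multiple of $\alpha^*\omega$, and its pullback to $Z$ is not invariant under $PSL_2(p)$. Regarding $\beta$ as a map $Z\to E$, we find $g\in PSL_2(p)$ for which $\beta\circ g-\beta$ has finite fibres.

The curve $E$ has only finitely many torsion points of degree at most $|G|$ over $K$. So for all but finitely many $x\in X(K)$, and for $z\in Z$ above $x$, the point $\beta(z)\in E(F_x)$ differs from its Galois conjugate $\beta(gz)$ by a point of infinite order. Hence $\rank E(F_x)>\rank E(K)$. Since $X(K)$ is infinite, the theorem follows.
\end{proof}

\section{An extension to modular Jacobians}\label{sec:ab}

\begin{theorem}
Let $A/\qq$ be an abelian variety that has, up to isogeny, a non-zero factor in common with $J_0(N)$ for some squarefree $N$. Then Theorem \ref{thm:main} and Corollary \ref{cor:perm} hold with $A$ in place of $E$.
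\end{theorem}

\begin{proof}
We may assume that $A$ is attached to a newform of weight $2$, trivial character and squarefree level $N>1$. After an isogeny, we may also assume that $\mathrm{End}(A)$ is the ring of integers $\oo\subset\cc$ of its coefficient field.

Since $A$ is semistable, all its endomorphisms are defined over $\qq$ \cite{Rib}. So $A$ is absolutely simple and not of CM type. By \cite{Zar}, its torsion over the maximal abelian extension of any number field is finite.

Replace the $L$-functions of $E$ by those of the newform. Replace $E(F)\otimes\cc$ by $A(F)\otimes_\oo\cc$, which is a direct summand of $A(F)\otimes\cc$. Base change and Theorems \ref{thm:cv} and \ref{thm:yzz} are proved in this generality in the cited sources, with $a_v\in\oo$.

In Proposition \ref{prop:prop}, take $\varphi_0$ and $\varphi$ to be $\oo$-linear with values in $\oo$. The extension argument still applies, because a saturated submodule of a finitely generated torsion-free module over a Dedekind domain is a direct summand.

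In the proof of Theorem \ref{thm:main}, take any prime $q\mid N$. The local components of the base change at the primes above $N$ are unramified twists of the Steinberg representation, so the sign in Step 1 is unchanged. In Step 2, Frobenius acts trivially on $A[p]\cong(\oo/p)^2$, so $a_v\equiv2\pmod{p\oo}$. The remaining steps are identical.
\end{proof}

\end{document}
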